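\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Re-entrant Order of the Sphaleron Transition on a Spatial Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition between quantum tunneling and thermal activation is studied
non-perturbatively in the (1+1)-dimensional inverted double-well theory on a
circle. Let $\ell$ be the circumference in units of the inverse mass. It is
proved that the transition is second order for $\ell<\ell_-$, first order for
$\ell_-\le\ell<\ell_c$, and second order again for every $\ell\ge4.99$, where
$4.10<\ell_-<4.40$ and $4.697<\ell_c<4.709$. In both second-order regions the
transition temperature is obtained exactly. Part of the first-order region is
invisible to the usual perturbative criterion. The order for
$\ell_c\le\ell<4.99$ is left open.
\end{abstract}
\maketitle

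There is continuing interest in how the decay of a metastable state passes from
quantum tunneling\cite{col77} to thermal activation over a
sphaleron\cite{aff81}. As Chudnovsky\cite{chu92} pointed out, the slope of the
action as a function of temperature may be continuous there (second order) or
may jump (first order). In field theory the periodic instantons are rarely
known. The standard tool is therefore the criterion of Gorokhov and
Blatter\cite{gb97}, which detects a first-order transition from small
oscillations around the sphaleron.

Park, Lee and Kim\cite{plk99} applied this criterion to the inverted double well
on a circle. Keeping the two lowest even fluctuation modes, they found a
first-order transition when the elliptic modulus $\kappa$ of the sphaleron is
below $\kappa^*=0.820621$. For large $\kappa$ they expected a second-order
transition, by comparison with the infinite line. The same method was later used
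for the Mottola--Wipf and Abelian--Higgs models on a circle\cite{circle}.

The criterion, however, is only sufficient. When it fails, a solution far from
the sphaleron may still have a smaller action; examples with one degree of
freedom are given in Ref.\cite{bss08}. To establish a second-order transition
one must control all field configurations. For the present model on the infinite
line this is achieved by the rigidity theorem of Dolbeault, Esteban and
Loss\cite{del16}. The local bifurcation on the line is analysed in
Ref.\cite{abik21}, and Wei and Yang\cite{wy26} have recently classified all
positive periodic instantons there. These results concern fields that decay at
spatial infinity, and they do not decide the order at a given finite
circumference. The recent study\cite{hm26} of decay in a compact space is at
zero temperature.

In this letter we compare the sphaleron on a finite circle with all periodic
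configurations. We prove the second-order behaviour expected in
Ref.\cite{plk99} for every $\kappa\ge0.902$. We show that the full criterion,
with all modes included, changes sign exactly once, at a modulus between
$0.8218$ and $0.8270$. We also show that the first-order region extends to
circles on which the criterion fails, and that it ends at a definite
circumference, below which the transition is second order again. No field
equation is solved numerically. Every number quoted follows from a displayed
formula by elementary arithmetic.

The model is defined by
\begin{equation}
S_E=\int d\tau\,dx\left[\frac12\phi_\tau^2+\frac12\phi_x^2
+\mu^2\phi^2-\frac{\mu^2}{2a^2}\phi^4\right],
\end{equation}
with periods $L$ in $x$ and $1/T$ in $\tau$. Put $\phi=au$ and
$\theta=2\pi T\tau$, and measure $x$ in units of $1/(\sqrt2\mu)$. The field
equation becomes
\begin{equation}
\label{eom}
-u_{xx}-\lambda u_{\theta\theta}+u=u^3,\qquad
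\lambda=\frac{2\pi^2T^2}{\mu^2},
\end{equation}
on a circle of length $\ell=\sqrt2\mu L$. We write $\langle\cdot\rangle$ for the
average over $\theta$, $\oint$ for the integral over $x$, and a bar for the
average over $x$. Define
\begin{equation}
\label{quot}
q(\ell,\lambda)=\min_{u\ne0}\frac{Q[u]^2}{\oint\langle u^4\rangle},\qquad
Q[u]=\oint\langle u_x^2+\lambda u_\theta^2+u^2\rangle .
\end{equation}
The minimum is attained, since $H^1$ embeds compactly in $L^4$ on the torus. A
minimizer, multiplied by a suitable constant, is a smooth positive solution of
Eq.(\ref{eom}), which we call a ground state. Every solution has
$Q[u]=\oint\langle u^4\rangle$, so the ground states have the least action among
all nontrivial solutions. This action, $S_E=\sqrt2\mu a^2q/(4T)$, is taken as
usual to be the decay exponent.

Let $q_s(\ell)$ be the same minimum over static fields. The function $q\le q_s$
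is nondecreasing in $\lambda$. The transition takes place at the smallest value
$\lambda_c$ for which $q=q_s$; we shall see that it is finite. For
$\lambda>\lambda_c$ all ground states are static, since a non-static one would
give $q<q_s$ at $\lambda_c$. By the envelope theorem, the left derivative of $q$
at $\lambda_c$ is the largest value of $2\oint\langle u_\theta^2\rangle$ among
the ground states. Hence the transition is first order if there is a non-static
ground state at $\lambda_c$, and second order otherwise.

We next recall the sphaleron $\varphi(x)$ and its
fluctuations\cite{ms88,lmt92,plk99}. A positive static solution satisfies
$\varphi'^2=\varphi^2-\varphi^4/2-e_s$. With $t=R^2=1-2e_s$, the non-constant
ones are
\begin{equation}
\label{sph}
\varphi^2=1+R\cos\alpha,\qquad dx=\frac{d\alpha}{\sqrt2\,\varphi}.
\end{equation}
This is the dn solution with $\kappa^2=2R/(1+R)$. Its period is
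\begin{equation}
\ell=\ell_0F(t),\qquad \ell_0=\sqrt2\pi=4.4428\ldots,\qquad
F={}_2F_1(\tfrac14,\tfrac34;1;t).
\end{equation}
We also need
$F_2={}_2F_1(\tfrac14,\tfrac34;2;t)=1+\frac{3}{32}t+\frac{35}{1024}t^2+\cdots$,
which obeys
\begin{equation}
\label{F2}
(1-t)F'=\tfrac{3}{16}F_2,\qquad (tF_2)'=F,\qquad
F_2\le F,\qquad F_2\le F_2(1)=\frac{16}{3\ell_0}.
\end{equation}
For $\ell\le\ell_0$ the only positive static solution is $\varphi=1$. For
$\ell>\ell_0$ the static minimizer is (\ref{sph}) with a single maximum, because
the other positive solutions have more than one negative mode. In both cases
$q_s\le\ell$ and $dq_s/d\ell=2e_s$.

For $\ell>\ell_0$ put
\begin{equation}
n=\sqrt{1+3t},\qquad \delta=\frac{2-n}{3},\qquad g=\varphi^2-\delta,\qquad
E(\delta)=2\delta-\tfrac32\delta^2,
\end{equation}
so that $e_s=E(\delta)$. The three lowest eigenfunctions of
$\hat h=-\partial_x^2+1-3\varphi^2$ are $g$, $\varphi'$ and $g-2n/3$. Their
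eigenvalues are $-\omega^2$, $0$ and $n-1$, where
\begin{equation}
\label{omega}
\omega^2=1+n=3(1-\delta),\qquad
\frac{d\omega^2}{d\ell}=\frac{8(1-t)}{n\ell_0F_2}\ge\frac{3(1-t)}{2n}.
\end{equation}
This derivative decreases with $\ell$. For $\ell\le\ell_0$ one has $\omega^2=2$.

Our main result is that the transition is
\begin{equation}
\label{main}
\begin{array}{lll}
\text{second order, with } T_c=\mu/\pi, & \text{for} & 0<\ell<\ell_-,\\
\text{first order} & \text{for} & \ell_-\le\ell<\ell_c,\\
\text{second order, with } T_c=\mu\omega/(\sqrt2\pi),\quad & \text{for}\quad &
\ell\ge\ell_1,
\end{array}
\end{equation}
where
\begin{equation}
4.10<\ell_-<4.40,\qquad 4.697<\ell_c<4.709,\qquad 4.98<\ell_1<4.99 .
\end{equation}
We treat in turn the interval $\ell_0<\ell<\ell_c$, the large circles, and the
circles with $\ell\le\ell_0$.

For $\lambda<\omega^2$ the sphaleron has an extra negative mode, so
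$\lambda_c\ge\omega^2$. Moreover,
\begin{equation}
\label{sharp}
\lambda_c>\omega^2\quad\Longrightarrow\quad\text{the transition is first order}.
\end{equation}
Otherwise, by elliptic regularity, a sequence of non-static ground states with
$\lambda\uparrow\lambda_c$ would converge smoothly to a translate of $\varphi$.
Their $\theta$-derivatives, normalized in $L^2$, would converge along a
subsequence to a nonzero solution of
$\hat h\psi=\lambda_c\psi_{\theta\theta}$ with $\langle\psi\rangle=0$. This is
impossible, since $\hat h\ge-\omega^2$.

We begin with the perturbative criterion. At $\lambda=\omega^2$ the field
\begin{equation}
u=\varphi+\epsilon g\cos\theta+\tfrac32\epsilon^2
\left[\hat h^{-1}+\cos2\theta\,(\hat h+4\omega^2)^{-1}\right]\varphi g^2
\end{equation}
solves Eq.(\ref{eom}) up to $O(\epsilon^3)$; here $\hat h$ is inverted on even
functions. Its quotient (\ref{quot}) therefore equals
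$2Q[u]-\oint\langle u^4\rangle+O(\epsilon^6)$. Expanding, we obtain
$q_s+\frac14\ell I\epsilon^4+O(\epsilon^5)$, with
\begin{equation}
\label{I}
I=-18X_0-9X_2-\tfrac32G_4,\qquad
X_j=\overline{\varphi g^2(\hat h+j^2\omega^2)^{-1}\varphi g^2},\qquad
G_j=\overline{g^j}.
\end{equation}
Thus $I<0$ implies $\lambda_c>\omega^2$ and a first-order transition. Up to a
positive factor, $I$ is the quantity of Refs.\cite{gb97,plk99}.

The term $X_0$ can be found without knowing the higher modes. Write $G=G_1$ and
$\sigma=4\delta(1-\delta)$. From $g'^2=2ng^2-2g^3-\delta\sigma$ and
$\oint(g^jg')'=0$ we get
\begin{equation}
\label{rec}
(2j+3)G_{j+2}=2(j+1)nG_{j+1}-j\delta\sigma G_{j-1},\qquad j\ge0.
\end{equation}
Let $\rho=\overline{\varphi^2}=G+\delta$ and $\Pi=F/(2F')$. The static equation
and its first integral give $\oint\varphi'^2=\ell(\rho-1+t)/3$, while
(\ref{sph}) gives $\oint\varphi'^2=\ell_0tF_2/4$. Using Eq.(\ref{F2}), we find
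\begin{equation}
\label{rho}
\rho-1+t=G-\tfrac34\sigma=\frac{2t(1-t)}{\Pi},\qquad
\frac{d\rho}{dt}=-\frac14-\frac{t(1-t)}{\Pi^2}.
\end{equation}
By scaling, the even $\ell$-periodic solution of
$-\varphi''+\nu\varphi=\varphi^3$ has mean square $\nu\rho(\sqrt\nu\,\ell)$. Its
$\nu$-derivative at $\nu=1$ is $-\hat h^{-1}\varphi$. Hence
$\overline{\varphi\hat h^{-1}\varphi}=-(\rho+1-t-\Pi/2)/4$. Direct
differentiation also shows that
$\hat h[\varphi(g-4+4\delta)/3]=\varphi(g^2+\sigma)$. Together these give
\begin{equation}
X_0=\tfrac13\,\overline{(g+\delta)(g-4+4\delta)(g^2-\sigma)}
-\tfrac14\sigma^2\left(\rho+1-t-\tfrac12\Pi\right).
\end{equation}
Eq.(\ref{rho}) implies
$4G^2\Pi=\frac94\sigma^2\Pi+8t(1-t)(G+\frac34\sigma)$. With this identity and
Eq.(\ref{rec}), we obtain
\begin{equation}
\label{Iclosed}
\begin{gathered}
I=AG-B-4G^2\Pi-9X_2,\\
A=\tfrac43n^3+\tfrac{404}{105}n^2-\tfrac{16}{7},\qquad
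B=\delta\sigma\left(\tfrac57n+\tfrac45\right).
\end{gathered}
\end{equation}
Since $\hat h+4\omega^2\ge3\omega^2$ and $3(1+R)\le2(1+n)$, the last term obeys
\begin{equation}
\label{upper}
0<9X_2\le\frac{3(G_5+\delta G_4)}{1+n}\le2G_4\le\frac{32}{35}n^3G.
\end{equation}
Keeping two modes gives the lower bound
\begin{equation}
\label{lower}
X_2\ge\frac{\bigl(\overline{\varphi g^3}\bigr)^2}{3(1+n)G_2}
+\frac{\bigl(\overline{\varphi g^3}-\frac23n\,\overline{\varphi g^2}\bigr)^2}
{(5n+3)\left(\frac49n^2-G_2\right)},
\end{equation}
where $F\,\overline{\varphi g^2}=(1-\delta)^2+t/2$ and
$F\,\overline{\varphi g^3}=(1-\delta)^3+3(1-\delta)t/2$.

We now show that $I$ has exactly one zero for $1<n\le1.55$. Euler's integral
writes $F$ as a positive superposition of the functions $(1-\beta t)^{-1/4}$,
$0<\beta<1$, so $F$ is log-convex. Hence $\Pi$ decreases, and
$\frac83(1-t)\le\Pi\le\frac83$ by Eq.(\ref{F2}). Eq.(\ref{rho}) then gives
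\begin{equation}
\frac{2-n}{6}-\frac{3n(n^2-1)}{32(4-n^2)}\le\frac{dG}{dn}\le\frac{2-n}{6}.
\end{equation}
The left side decreases with $n$. It exceeds $0.11$, $0$ and $-0.06$ at
$n=1.2$, $1.4$ and $1.55$, respectively. Since $G=2/3$ at $n=1$, we have
$2/3\le G\le0.76$ throughout, and $|dG/dn|\le2/15$ for $n\ge1.2$. For $n\le1.2$
it follows that $A<5.6<4G\Pi$, so $I<0$.

For $1.2\le n\le1.55$, where $0.382<R<0.684$, we use
\begin{equation}
X_2=\max_{\psi}\frac{\left(\int g^2\psi\,d\alpha\right)^2}
{\sqrt2\,\ell\int\left[2\varphi\,\psi_\alpha^2
+\varphi^{-1}(5+4n-3\varphi^2)\psi^2\right]d\alpha},
\end{equation}
whose maximizer is positive. Differentiate in $R$ at fixed $\alpha$ and
$\psi(\alpha)$. We have $\partial_R\ln g\le(1+R/n)/(1-\delta+R)<1.19$. The two
weights in the denominator have logarithmic derivatives at least $-1/(2-2R)$ and
$-1/2-3/4.7$, both greater than $-1.6$, and $\ell$ increases. Hence
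$d\ln X_2/dR<6.4$. Since $n\,dR/dn=R+1/(3R)<1.26$, Eq.(\ref{upper}) gives
$9\,dX_2/dn<7.4\,n^2G$. On this interval $B$ and $\Pi$ decrease, and
$|A-8G\Pi|<11$. Therefore
\begin{equation}
\frac{dI}{dn}\ge Gn\left(\frac{808}{105}-3.4\,n\right)-\frac{22}{15}
\ge\frac23\times3.7-\frac{22}{15}>0 .
\end{equation}
Table~I shows that $I<0$ at $t=0.26$ and $I>0$ at $t=0.27$. So $I$ has a single
zero in this range, which defines $\ell_c$, and
\begin{equation}
4.697<\ell_c<4.709,\qquad 0.8218<\kappa_c<0.8270 .
\end{equation}
The transition is first order for $\ell_0<\ell<\ell_c$.

We turn to the non-perturbative part. Let $\ell_1$ be the circumference at which
$n=1.55$, that is, $t=0.4675$. The series for $F$ gives $4.98<\ell_1<4.99$, and
the modulus there is $0.901\ldots$. For $\ell\ge\ell_1$ put
$\Lambda(\ell)=\omega^2(\ell)$. On $[\ell_0,\ell_1]$ let $\Lambda$ be the linear
function that goes from $2.34$ to $2.55$. We shall prove that
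\begin{equation}
\label{static}
\text{for $\ell\ge\ell_0$ and $\lambda=\Lambda(\ell)$, every ground state is
static.}
\end{equation}

Eq.(\ref{omega}) gives $0.51<d\omega^2/d\ell<0.59$ at $\ell_1$; three terms of
$F_2$ suffice for the upper bound. Since this derivative decreases, we have
\begin{equation}
\label{slope}
\Lambda\ge\omega^2,\qquad
\Lambda'<0.40\ \ (\ell<\ell_1),\qquad
\Lambda'<0.59\ \ (\ell>\ell_1).
\end{equation}
We also need
\begin{equation}
\label{qs}
q_s\le1.96\,\Lambda,\qquad q_s<2\Lambda\tanh(\ell/2).
\end{equation}
The first inequality holds on $[\ell_0,\ell_1]$ because
$q_s\le\ell\le1.96\Lambda$ there. It persists beyond $\ell_1$ because
$\Lambda'\ge\frac34(1-t)=\frac34q_s'$. For $\ell\ge4.6$ it implies the second,
as $2\tanh2.3>1.96$. For $\ell\le4.6$ we have $\ell/\Lambda<1.92$, while
$2\tanh(\ell_0/2)>1.95$.

The first step is to reduce the field theory to two functions of $x$. For a
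smooth field write $u=m(x)+v(x,\theta)$ with $\langle v\rangle=0$, and put
\begin{equation}
z=m^2,\qquad y=s^2=\langle v^2\rangle,\qquad D=\langle v_\theta^2\rangle-y\ge0 .
\end{equation}
At each $x$ we have
\begin{equation}
\label{fourier}
\langle v^3\rangle^2\le\tfrac32y^2D,\qquad
\langle v^4\rangle\le\tfrac53y^2+3yD .
\end{equation}
To see this, write $v=\sqrt2\,{\rm Re}f$ with $f=\sum_{j\ge1}c_je^{ij\theta}$,
so that $y=\sum|c_j|^2$ and $D=\sum(j^2-1)|c_j|^2$. By the Cauchy--Schwarz
inequality, the Fourier coefficients $a_j$ of $f^2$ and $b_j$ of $f^3$ satisfy
\begin{equation}
|a_j|^2\le(j-1)\sum_{k+l=j}|c_kc_l|^2,\qquad
|b_j|^2\le\binom{j-1}{2}\sum_{k+l+p=j}|c_kc_lc_p|^2 .
\end{equation}
The first bound in (\ref{fourier}) follows from
$\langle v^3\rangle=\frac{3}{\sqrt2}{\rm Re}\sum a_jc_j^*$ and
$\sum_{j\ge2}|a_j|^2/(j^2-1)\le y^2/3$. For the second,
\begin{align}
\langle v^4\rangle&=\tfrac32\sum|a_j|^2+2\,{\rm Re}\sum b_jc_j^*\nonumber\\
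&\le\tfrac32y^2+3y\sum(j-1)|c_j|^2
+2\Bigl[y^3\sum\tbinom{j-1}{2}|c_j|^2\Bigr]^{1/2}.
\end{align}
The last term is at most $y^2/6+3y\sum(j-1)(j-2)|c_j|^2$. The bound follows
because $(j-1)^2\le j^2-1$.

From (\ref{fourier}) we have $4m\langle v^3\rangle\le3y^2+2zD$, and so
\begin{equation}
\label{quartic}
\langle u^4\rangle\le z^2+6zy+\gamma y^2+(2z+3y)D,\qquad\gamma=\tfrac{14}{3}.
\end{equation}
Also $s'^2\le\langle v_x^2\rangle$, which gives
\begin{equation}
Q[u]\ge\tilde Q+\lambda\oint D,\qquad
\tilde Q=\oint\left[m'^2+m^2+s'^2+(1+\lambda)s^2\right].
\end{equation}
This leads to the two-field problem
\begin{equation}
\label{two}
\tilde q(\ell,\lambda)=\min_{(m,s)\ne0}
\frac{\tilde Q^2}{\oint(z^2+6zy+\gamma y^2)}\le q_s .
\end{equation}

To prove (\ref{static}) it is enough to show that $\tilde q=q_s$ at
$\lambda=\Lambda$. Indeed, assume this and normalize $u$ so that $\tilde Q=q_s$.
The Green function of $-\partial_x^2+\nu^2$ on the circle gives
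$\oint(\psi'^2+\nu^2\psi^2)\ge2\nu\tanh(\nu\ell/2)\max\psi^2$. Apply this to
$m$ with $\nu=1$ and to $s$ with $\nu=\sqrt{1+\lambda}>3/2$. By Eq.(\ref{qs}) we
get $2z+3y<2\lambda$ everywhere. Therefore
\begin{equation}
\oint\langle u^4\rangle\le q_s+2\lambda\oint D\le\frac{Q[u]^2}{q_s},
\end{equation}
and $q=q_s$. Equality requires $D=0$. But then $\langle v^3\rangle=0$ and
$\langle v^4\rangle=3y^2/2$, so (\ref{quartic}) is strict unless $y=0$.

The second step is to follow the deficit $q_s-\tilde q$ along the curve
$\lambda=\Lambda(\ell)$, as in the Clausius--Clapeyron relation. Suppose that
$\tilde q<q_s$ at some $\ell$ and some $\lambda\in[2.34,3]$. By symmetric
rearrangement, problem (\ref{two}) has a minimizer with $m,s\ge0$ even and
nonincreasing on $[0,\ell/2]$. Clearly $s\not\equiv0$. Also $m\not\equiv0$, since
otherwise scaling would give
$\tilde q=\gamma^{-1}(1+\lambda)^{3/2}q_s(\sqrt{1+\lambda}\,\ell)>q_s(\ell)$.
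After normalization, $m$ and $s$ are thus positive solutions of
\begin{equation}
\label{system}
m''=(1-z-3y)\,m,\qquad s''=(1+\lambda-3z-\gamma y)\,s,
\end{equation}
with $\oint(z^2+6zy+\gamma y^2)=\tilde q$. Define
\begin{equation}
\label{energy}
H=z-\tfrac12z^2-m'^2,\qquad
e=H+(1+\lambda-3z)y-\tfrac12\gamma y^2-s'^2,\qquad N=\oint y .
\end{equation}
Then $H'=3yz'$, and $e$ is constant. The deficit is locally Lipschitz along the
curve. Wherever it is positive and differentiable, a dilated minimizer used as a
trial function gives
\begin{equation}
\label{cc}
\frac{d}{d\ell}\left[q_s-\tilde q(\ell,\Lambda(\ell))\right]
=2\left(e_s-e-\Lambda'N\right).
\end{equation}
We shall show that the right side is nonnegative.

Put $d=1-\lambda/3\le0.22$. Eq.(\ref{system}) gives $z''=4z-3z^2-2H-6zy$. Hence,
for any constant $\eta$ and $g_\eta=z-\eta$,
\begin{equation}
\label{wronski}
(s'g_\eta-sg_\eta')'=s\left\{2[H-E(\eta)]+(6z-\gamma g_\eta)y
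-3(d-\eta)g_\eta\right\}.
\end{equation}
A subscript $b$ will denote the value at $x=\ell/2$. Since $m''_b\ge0$, we have
$z_b<1$. From here until Eq.(\ref{final}), the symbols $\delta$ and $g$ refer to
$m$ instead of $\varphi$. That is, we define $\delta\in(0,1/3)$ by
$E(\delta)=H_b$, and put
\begin{equation}
g=z-\delta,\qquad \Delta=d-\delta,\qquad
W=H-E(\delta)=3\int_x^{\ell/2}y\,|z'|\,dx\ge0 .
\end{equation}
Then $z_b=1-\sqrt{(1-\delta)(1-3\delta)}$ lies between $2\delta$ and $3\delta$,
so $g>0$. The inequality $W\ge0$ gives $z\le2-z_b$, and so $g\le2-3\delta$. For
$w=s/g$, Eq.(\ref{wronski}) becomes
\begin{equation}
\label{V}
(g^2w')'=sgV,\qquad
V=\frac{2W}{g}+\left(\frac43+\frac{6\delta}{g}\right)y-3\Delta .
\end{equation}
Integration over the circle shows that $\Delta>0$. This is impossible when
$d=0$, so
\begin{equation}
\label{three}
\tilde q(\ell,3)=q_s(\ell).
\end{equation}
From now on we take $\lambda=\Lambda(\ell)$.

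The function $w$ is nondecreasing on $[0,\ell/2]$. To prove this, note that
$W\le3yg$, so $(W/g)'=z'(3yg-W)/g^2\le0$. Suppose that $w'<0$ on a maximal
interval $(x_1,x_2)$. There $y/g=ws$ decreases strictly, and hence so does $V$.
Since $w'(x_1)=0$, we must have $V(x_1)\le0$. Then $g^2w'$ decreases strictly on
the interval, which contradicts $w'(x_2)=0$. It follows that
\begin{equation}
\label{W}
W=\int_x^{\ell/2}w^2|(g^3)'|\,dx\ge y\left(g-\frac{g_b^3}{g^2}\right)
\ge y\,(z-z_b).
\end{equation}

We can now bound $N$. Multiplying Eq.(\ref{V}) by $w$ and integrating gives
$\oint yV\le0$. With Eq.(\ref{W}) this yields
\begin{equation}
\label{first}
3\Delta N\ge\oint\left(\frac{10}{3}+\frac{6\delta}{g}
-\frac{2g_b^3}{g^3}\right)y^2\ge\Gamma\oint y^2,\qquad
\Gamma=\frac{10}{3}+3\delta .
\end{equation}
In the last step we used that $6\delta/g-2g_b^3/g^3$ is concave in $1/g$.
Because $g_b<2\delta$, it exceeds $3\delta$ both at $g=g_b$ and at
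$g=2-3\delta$. Next, Picone's identity gives $\oint s'^2\ge-\oint y\,m''/m$.
Inserting Eq.(\ref{system}) and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\label{second}
\lambda N\le2\oint y\left(z+\tfrac56y\right)
\le2\left(\tilde q\oint y^2\right)^{1/2}.
\end{equation}
Eqs.(\ref{qs}), (\ref{first}) and (\ref{second}) combine to give
\begin{equation}
\label{N}
N\le\frac{12\,\tilde q\,\Delta}{\lambda^2\Gamma}
\le\frac{23.52\,\Delta}{\lambda\Gamma}.
\end{equation}
They also bound $y$ itself. By (\ref{first}), $\oint y^2\le0.198N$, so the first
inequality in (\ref{second}) forces $z(0)>1$. At $x=0$ we have
$W=(z-z_b)[1-(z+z_b)/2]$. Eq.(\ref{W}) then gives $y\le y(0)<1/2$.

It remains to bound $e$. Evaluating (\ref{energy}) at $x=\ell/2$ gives
\begin{equation}
\label{tail}
e\le E(\delta)+(4-3d)\,y_b .
\end{equation}
To estimate $y_b$, take $\eta=2\delta-d$ in Eq.(\ref{wronski}) and write
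$\hat g=z-\eta>d$. At a maximum of $s/\hat g$ the left side of
Eq.(\ref{wronski}) is nonpositive. We use Eq.(\ref{W}) and the bound
$z_b\le9\delta/4$, which holds for $\delta\le0.22$. At that maximum we obtain
\begin{equation}
\label{max}
Py\le6\Delta(\hat g-g_*),\qquad P=P_*+\tfrac{10}{3}(\hat g-g_*),
\end{equation}
where
\begin{equation}
g_*=\tfrac23+\tfrac12d-\tfrac32\delta>d,\qquad
P_*=\tfrac{20}{9}-\tfrac{19}{3}d+\tfrac{13}{2}\delta>0 .
\end{equation}

Inequality (\ref{max}) cannot hold for $d\le\hat g\le g_*$. For fixed
$y\in(0,1/2)$ it is linear in $\hat g$, so it suffices to see that it fails at
both ends. It fails at $\hat g=g_*$ because $P_*>0$. At $\hat g=d$ the right
side is negative and $P=\frac{23}{2}\delta-\frac{14}{3}d$, so it fails if
$P\ge0$. If $P<0$, then $\delta<0.41d$ and $g_*-d>0.4$. The right side is then
below $-2.4\Delta$, while $Py\ge-\frac73\Delta$.

Thus $\hat g>g_*$ at the maximum. Using both $\hat g^2\ge4g_*(\hat g-g_*)$ and
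$\hat g^2\ge g_*^2$ in (\ref{max}), we conclude that
\begin{equation}
\label{yb}
\frac{y_b}{\hat g_b^2}\le\max\frac{y}{\hat g^2}\le\frac{6\Delta}{M},\qquad
M=g_*\left(4P_*+\tfrac{10}{3}g_*\right)
=g_*\left(\tfrac{100}{9}-\tfrac{71}{3}d+21\delta\right).
\end{equation}
Now $E(d)-E(\delta)=C\Delta$, with $C=2-\frac32(d+\delta)$. From Eqs.(\ref{N}),
(\ref{tail}) and (\ref{yb}) we arrive at
\begin{equation}
\label{final}
\frac{E(d)-e}{N}\ge\frac{\lambda\,\Gamma C\,(1-r)}{23.52},\qquad
r=\frac{6(4-3d)\,\hat g_b^2}{MC},
\end{equation}
provided that $r<1$.

The factors in (\ref{final}) are bounded in Table~II. To check the entries, note
that $\Gamma C$ and $M$ are concave in $\delta$, and that their values at
$\delta=0$ and at $\delta=d$ decrease with $d$. Also
$\hat g_b=d+z_b-2\delta$ increases with $\delta$, and $(4-3d)\hat g_b^2$
increases with $d$. Each entry therefore follows from the values at $\delta=0$
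and $\delta=d$, with $d$ at its largest.

Since $\Lambda\ge\omega^2$, we have $e_s\ge E(d)$. Comparing the last column of
Table~II with Eq.(\ref{slope}) gives $e_s-e>\Lambda'N$. By Eq.(\ref{cc}), the
nonnegative deficit $q_s-\tilde q$ is therefore nondecreasing along the whole
curve. On the other hand, Eq.(\ref{three}) implies
$\tilde q(\ell,\Lambda)\ge(1+\Lambda)^2q_s/16$. As $\ell\to\infty$, $\Lambda$
tends to $3$ and $q_s$ stays bounded, so the deficit tends to zero. Hence it
vanishes identically, and (\ref{static}) is proved.

For $\ell\ge\ell_1$ this says that $\lambda_c=\omega^2$ and that every ground
state at $\lambda_c$ is static, which is the third line of (\ref{main}). It also
fixes the sign of $I$ there. Returning to the notation of Eq.(\ref{I}), insert
$m=\varphi+3\epsilon^2\hat h^{-1}\varphi g^2$ and $s=\epsilon g$ into
(\ref{two}). The quotient is
$q_s+\ell(-18X_0-\gamma G_4)\epsilon^4+O(\epsilon^5)$, so $-18X_0\ge\gamma G_4$.
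Eq.(\ref{upper}) then gives $I\ge\frac76G_4>0$. Thus $\kappa_c$ is the only zero
of $I$ in the entire range $0<\kappa<1$.

Finally we consider $\ell\le\ell_0$, where $\varphi=1$ and $q_s=\ell$. Put
$\chi=2\pi x/\ell$ and $\lambda'=(2\pi/\ell)^2$. Then $q/\ell$ is a symmetric
function of $\lambda$ and $\lambda'$, nondecreasing in each, and $\ell=\ell_0$
corresponds to $\lambda'=2$. Define
\begin{equation}
\lambda_*=\lambda_c(\ell_0),\qquad \ell_-=\frac{2\pi}{\sqrt{\lambda_*}} .
\end{equation}
By (\ref{static}), $\lambda_*\le2.34$. For a lower bound take $u=1+\zeta$, with
\begin{equation}
\zeta=0.2(\cos\chi+\cos\theta)+0.1\cos\chi\cos\theta
+0.01(\cos2\chi+\cos2\theta).
\end{equation}
The means of $\zeta^2$ and $\zeta^3$ over the torus are $0.0426$ and $0.006675$.
Every term in the mean of $\zeta^4$ is nonnegative, so this mean is at least
$\frac94(0.2)^4+\frac94(0.2)^2(0.1)^2=0.0045$. The mean of $u^4$ is thus at
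least $1.2868$. On the other hand $Q/\ell=1.0426+0.0227(\lambda+\lambda')$,
whose square is below $1.2867$ when $\lambda+\lambda'=4.04$. Hence
$2.04<\lambda_*\le2.34$, which gives $4.10<\ell_-<4.40$.

If $\ell<\ell_-$, then $\lambda'>\lambda_*$. Exchanging space and time shows
that at $\lambda=2$ every ground state is independent of $x$. It is then a
positive solution of the static equation with period $\ell_0$, and so equals
$1$. Thus $\lambda_c=2$ and the transition is second order.

If $\ell_-<\ell\le\ell_0$, the same exchange gives $q<\ell$ at $\lambda=2$. So
$\omega^2=2<\lambda_c\le\lambda_*$, and the transition is first order by
(\ref{sharp}). In particular there is a non-constant ground state at
$(\lambda',\lambda)=(2,\lambda_*)$. Exchanging its variables gives one at
$\ell=\ell_-$ and $\lambda=\lambda_c=2$. It cannot be static, because
$\ell_-<\ell_0$. So the transition is first order at $\ell_-$ as well, and the
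proof of (\ref{main}) is complete.

For $\ell<\ell_0$ the negative mode $g$ is constant, so $X_0=-G_4/2$,
$X_2=G_4/6$ and $I=6G_4>0$. On $\ell_-\le\ell<\ell_0$ the perturbative criterion
therefore misses a first-order transition. As the circle grows, the order
changes from second to first and back to second. We have not determined it on
the remaining interval $\ell_c\le\ell<\ell_1$, whose length is less than $0.3$.
There we have shown that $I\ge0$ and that
$\omega^2\le\lambda_c\le\Lambda<1.05\,\omega^2$. Any first-order transition in
that interval would thus lie less than $2.5\%$ above the temperature at which
the sphaleron acquires an extra negative mode.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$t$ & $F$ & $\Pi$ & $G$ & $AG-B-4G^2\Pi$ & $9X_2$\\ \hline\hline
$0.26$ & $1.05723$ & $2.0313$ & $0.70749$ & $1.133$ & $>1.16$\\ \hline
$0.27$ & $1.05985$ & $2.0066$ & $0.70824$ & $1.325$ & $<1.28$\\ \hline
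\end{tabular}
\caption{Rounded values of the terms in Eq.(\ref{Iclosed}), from the series for
$F$ and Eq.(\ref{rho}). The last column uses Eq.(\ref{lower}) and the first
upper bound in Eq.(\ref{upper}).}
\end{table}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
range & $d\le$ & $\lambda\ge$ & $\Gamma C\ge$ & $C\ge$ & $M\ge$ &
$(4-3d)\hat g_b^2\le$ & $r\le$ & $(E(d)-e)/N>$\\ \hline\hline
$\ell\ge\ell_1$ & $0.15$ & $2.55$ & $5.86$ & $1.55$ & $5.5$ & $0.0982$ &
$0.07$ & $0.59$\\ \hline
$\ell_0\le\ell\le\ell_1$ & $0.22$ & $2.34$ & $5.35$ & $1.34$ & $4.5$ & $0.235$ &
$0.24$ & $0.40$\\ \hline
\end{tabular}
\caption{Bounds on the factors in Eq.(\ref{final}) along the curve
$\lambda=\Lambda(\ell)$.}
\end{table}

\end{document}
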